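\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defi*}{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}


\begin{document}

\title{Completely symmetric configurations for $\sigma$-games in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which completely symmetric configurations can be reached in the $\sigma^-$-game on a grid of any dimension. This settles the case left open by Florence and Meunier: dimension $\geq 3$ and all sizes odd. Our criterion holds for every game satisfying a weakened form of their hypothesis, and this weakened form is necessary for the criterion to hold on all grids. In dimension $2$ we treat all games commuting with the elementary ones, with no further hypothesis. We also solve the all-on problem for Cartesian and strong products of arbitrary graphs.
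\end{abstract}

\maketitle

\section*{Introduction}

Put a lamp and a button on each vertex of a graph. In the {\em $\sigma^-$-game}, a button toggles the lamps of the neighboring vertices. In the {\em $\sigma^+$-game}, it toggles its own lamp as well. A configuration of lamps is {\em achievable} if some sequence of pushes produces it from the all-off configuration. Sutner \cite{Su} showed that in the $\sigma^+$-game the all-on configuration is achievable on every graph. In the $\sigma^-$-game the answer depends on the graph.

We are mainly concerned with the $n_1\times\dots\times n_d$ grid, seen as a box of unit cells. For the $\square$-neighborhood two cells are neighbors when they share a facet, and for the $\boxtimes$-neighborhood when they touch. A configuration is {\em completely symmetric} ({\em doubly symmetric} if $d=2$) when it is fixed by the reflection in each of the $d$ median hyperplanes. We write $v_2$ for the $2$-adic valuation.

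\medskip

Florence and Meunier \cite{FM} studied the games whose matrix is a polynomial $U$ in the adjacency matrices of the $d$ paths. Their main theorem concerns $d=2$ and assumes that certain partial derivatives of $U$ do not vanish. It says that all doubly symmetric configurations are achievable, except when $U(0,0)=0$ and $v_2(n_1+1)=v_2(n_2+1)\geq1$. This proved a conjecture of Vaillant. For $d\geq3$ they treated $\sigma^+$-games, and a class of $\sigma^-$-games on grids having an even size, by a different method. They left open the $\sigma^-$-game with $d\geq3$ and all sizes odd.

Later work includes the central configuration for the $\sigma^+$-game on squares \cite{HY}, the game on Cartesian products of two graphs \cite{CELS}, and an integral version of the all-on problem for squares \cite{Ak}. To our knowledge, the open case has not been treated. Its answer involves the following notion.

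\begin{defi*}
A grid is {\em paired} if all its sizes are odd and each integer $j\geq2$ occurs an even number of times in the list $v_2(n_1+1),\dots,v_2(n_d+1)$.
\end{defi*}

Our main theorem (Theorem \ref{thm:main}, Section \ref{sec:main}) gives in particular:

\medskip

{\em In the $\sigma^-$-game on a grid of any dimension, for the $\square$- or the $\boxtimes$-neighborhood, a completely symmetric configuration fails to be achievable if and only if the grid is paired and the central vertex is lit.}

\medskip

The theorem contains the main theorem of \cite{FM}, and it decides each configuration separately. Its hypothesis on $U$ is weaker than that of \cite{FM}, and describes exactly the polynomials for which the conclusion holds on all grids.

For the other polynomials the answer must therefore change. We find it in dimension $2$ (Theorem \ref{thm:plane}, Section \ref{sec:plane}), in terms of the tangents to the curve $XYU(X,Y)=0$. One consequence is that every game obeys a law of the type conjectured by Vaillant:

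\medskip

{\em For every nonzero $U(X,Y)$ there is a finite list of triples $(N_1,N_2,j)$ with the following property. When both valuations $v_2(n_i+1)$ are large, the all-on configuration fails to be achievable if and only if some triple satisfies $N_1\mid n_1+1$, $N_2\mid n_2+1$ and $v_2(n_1+1)-v_2(n_2+1)=j$.}

\medskip

In Section \ref{sec:other} we replace the paths by arbitrary graphs, and deduce the answer for all games of the form $f_1(X_1)+\dots+f_d(X_d)$. We do not obtain a closed criterion for arbitrary $U$ when $d\geq3$. We prove instead that the last italic statement has no analogue for $d=3$. In that dimension the problem for arbitrary $U$ contains the question of which square Lights Out boards are completely solvable.

\section{Basic notions and notation}

We let $k$ be an algebraic closure of $\F_2$. The adjacency matrix of the path with $n\geq1$ vertices is $J_n$, and $Q_n\in\F_2[X]$ is its characteristic polynomial. Configurations on the $n_1\times\dots\times n_d$ grid are the elements of $\F_2^{n_1}\otimes\dots\otimes\F_2^{n_d}$. The all-on configuration is $\one$. The $i$-th {\em elementary game} is $J_{n_i}$ acting on the $i$-th factor.

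A {\em rule} is a polynomial $U\in\F_2[X_1,\dots,X_d]$. On each grid it defines the game with matrix $U(J_{n_1},\dots,J_{n_d})$. These are exactly the games commuting with the elementary ones \cite{FM}. The rules of the $\sigma^-$-games for $\square$ and $\boxtimes$ are
$$X_1+\dots+X_d\qquad\mbox{and}\qquad 1+(1+X_1)\cdots(1+X_d),$$
and adding $1$ gives the $\sigma^+$-games. A configuration is achievable when it lies in the image of the matrix. This can be tested after extending scalars to $k$, and we always do so.

We put $a_i=v_2(n_i+1)$. A {\em spectral point} of the grid is a point $\alpha\in k^d$ with $Q_{n_i}(\alpha_i)=0$ for all $i$. The {\em Nim-sum} $r\dotplus r'$ of two nonnegative integers is their sum in base $2$ without carries. It makes $\mathbb N$ an $\F_2$-vector space, in which the numbers $\mu_j=2^j-1$, $j\geq1$, form a basis.

Recall that $\Ima T=(\Ker T)^\perp$ when $T$ is self-adjoint for a nondegenerate symmetric bilinear form. The usual proof of Sutner's theorem gives the following.

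\begin{lem}\label{lem:sutner}
For every symmetric matrix $T$ over $k$, we have $T\one\in\Ima T^2$.
\end{lem}

\begin{proof}
The standard form satisfies $\langle v,v\rangle=\langle\one,v\rangle^2$. If $T^2w=0$, then $\langle T\one,w\rangle^2=\langle Tw,Tw\rangle=0$.
\end{proof}

\section{Completely symmetric configurations on grids of any dimension}\label{sec:main}

\subsection{Some local algebra}\label{sub:local}

Fix positive integers $p_1,\dots,p_d$, and put
$$B=k[t_1,\dots,t_d]/(t_1^{p_1},\dots,t_d^{p_d}),\qquad r_i=\lfloor p_i/2\rfloor,\qquad q_i=\lceil p_i/2\rceil,\qquad z=\prod_it_i^{r_i}.$$
We want to know which $u\in B$ divide $z$. Let $\m$ be the maximal ideal. Let $\bb$ be the ideal generated by the $t_i$ with $p_i$ odd and the $t_i^2$ with $p_i$ even. Write $\tau(w)$ for the coefficient of $\prod t_i^{p_i-1}$ in $w$. The bilinear form $\tau(vw)$ is nondegenerate, and multiplications are self-adjoint. Hence
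\begin{equation}\label{eq:dual}
z\notin uB\quad\Longleftrightarrow\quad\mbox{there is $w\in B$ with $uw=0$ and $\tau(zw)\neq0$.}
\end{equation}

\begin{lem}\label{lem:square}
If $u\notin\bb$, then $u$ divides $z$.
\end{lem}

\begin{proof}
Suppose that $u$ does not divide $z$, and take $w$ as in \eqref{eq:dual}. Since $zw\neq0$, the element $w$ is not in $I=(t_1^{q_1},\dots,t_d^{q_d})$. Among its monomials outside $I$, choose one of least degree, say $\prod t_i^{\nu_i}$. Multiplying $w$ by $\prod t_i^{q_i-1-\nu_i}$ and by a scalar, we get $w'$ with $uw'=0$ and $w'\equiv\prod t_i^{q_i-1}$ modulo $I$.

As the characteristic is $2$ and $2q_i\geq p_i$, every element of $I$ has square zero. So $w'^2=\prod t_i^{2q_i-2}$. The annihilator of this monomial is $\bb$, and it contains $u$.
\end{proof}

The next lemma is essentially known. For unipotent Jordan blocks, formula \eqref{eq:green} goes back to Green \cite{Gr}, and Korhonen \cite[Section 4]{Ko} proves the uniqueness of the odd block and states its size. We include a proof of the version we need.

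\begin{lem}\label{lem:jordan}
If all $p_i$ are odd, multiplication by $t_1+\dots+t_d$ on $B$ has exactly one Jordan block of odd size. This size is $2(r_1\dotplus\dots\dotplus r_d)+1$.
\end{lem}

\begin{proof}
Consider finite-dimensional spaces with a nilpotent operator $T$, acting on tensor products by $T\otimes1+1\otimes T$. Put $V_p=k[T]/T^p$. Call a space {\em even} if all its Jordan blocks have even size.

A space is even if and only if it has an endomorphism $\partial$ with $\partial T+T\partial=1$. Indeed, $d/dT$ works on $V_{2j}$. Conversely, in a Jordan basis the diagonal blocks of $\partial$ satisfy the same equation, and taking traces shows that their sizes are even. Using $\partial\otimes1$, we see that the tensor product of an even space with any space is even. Write $V\sim V'$ when $V$ and $V'$ have the same odd blocks, counted with multiplicity. This relation is thus compatible with tensor products.

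If $N$ is a power of $2$ and $1\leq p<N$, then
\begin{equation}\label{eq:green}
V_{N-1}\otimes V_p\simeq V_{N-p}\oplus V_N^{\oplus(p-1)}.
\end{equation}
To see this, let $P=k[x,y]/(x^N,y^p)$ and $T=x+y$. Then $P=k[T,y]/(T^N,y^p)$ is free of rank $p$ over $k[T]/T^N$. The submodule $x^{N-1}P$ is generated by $x^{N-1}$, whose annihilator is $(T^p)$. So $x^{N-1}=T^{N-p}e$, where $e$ belongs to a basis of $P$. Passing to $P/x^{N-1}P$ gives \eqref{eq:green}.

Put $W_r=V_{2r+1}$. For $0\leq r\leq\mu_j$, formula \eqref{eq:green} gives $W_{\mu_j}\otimes W_r\sim W_{\mu_j-r}=W_{\mu_j\dotplus r}$. In particular $W_{\mu_j}\otimes W_{\mu_j}\sim W_0$. Moreover, if $r=\mu_{j_1}\dotplus\dots\dotplus\mu_{j_l}$ with $j_1>\dots>j_l$, induction on $l$ gives $W_r\sim W_{\mu_{j_1}}\otimes\dots\otimes W_{\mu_{j_l}}$. Expand each factor of $B=W_{r_1}\otimes\dots\otimes W_{r_d}$ in this way and cancel equal factors in pairs. We obtain $B\sim W_{r_1\dotplus\dots\dotplus r_d}$.
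\end{proof}

\begin{prop}\label{prop:nim}
Assume that all $p_i$ are odd. Let $u\in\m$ have a nonzero coefficient of $t_i$ for every $i$ with $p_i>1$. Then $z\m\subseteq uB$, and $u$ divides $z$ if and only if $r_1\dotplus\dots\dotplus r_d\neq0$.
\end{prop}

\begin{proof}
The variables with $p_i=1$ are zero, and we discard them. If none remains, then $u=0$, $z=1$ and the statement is clear.

Fix $i$. Replacing $p_i$ by the even number $p_i-1$ does not change $r_i$. As $u$ contains the monomial $t_i$, Lemma \ref{lem:square} applies in $B/(t_i^{p_i-1})$ and gives $z\in uB+t_i^{p_i-1}B$. Hence $t_iz\in uB$. This proves the first assertion.

For the second, we change variables as in \cite{FM}. Write $u=\sum\varepsilon_it_i$ with units $\varepsilon_i$. The map $t_i\mapsto\varepsilon_it_i$ defines an endomorphism of $B$, which is bijective because it is so on $\m/\m^2$. It sends $\sum t_i$ to $u$ and multiplies $z$ by a unit. So we may assume $u=\sum t_i$.

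Since $p_i-1=2r_i$, we have $\tau(w^2)=\tau(zw)^2$ for all $w$. Let $K$ be the annihilator of $u$. By \eqref{eq:dual}, $z\notin uB$ if and only if $\tau(w^2)\neq0$ for some $w\in K$.

If there is such a $w$, then $B=kw\oplus w^\perp$, and both summands are stable under $u$. So $u$ has a block of size $1$, and the Nim-sum is zero by Lemma \ref{lem:jordan}. Conversely, if the Nim-sum is zero, then $u$ has exactly one block of size $1$. The radical $K\cap K^\perp=K\cap uB$ of the form on $K$ then has codimension $1$ in $K$. Any $w\in K$ outside this radical satisfies $\tau(w^2)\neq0$.
\end{proof}

\subsection{Chebychev polynomials and symmetric configurations}

We now recall the algebraic model of \cite{FM}, and write it in $d$ variables. The $Q_n$ are the Chebychev polynomials modulo $2$, given by $Q_0=1$, $Q_1=X$ and $Q_{n+1}=XQ_n+Q_{n-1}$. By induction,
\begin{equation}\label{eq:cheb}
XQ_n(X)=Z^{n+1}+Z^{-n-1}\qquad\mbox{for }X=Z+Z^{-1}.
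\end{equation}
Write $n+1=2^aN$ with $N$ odd. Factoring the right-hand side gives
\begin{equation}\label{eq:roots}
Q_n=X^{2^a-1}\prod_{\{\zeta,\zeta^{-1}\}}(X+\zeta+\zeta^{-1})^{2^{a+1}},
\end{equation}
where $\zeta$ runs through the $N$-th roots of unity other than $1$.

Identify $k^n$ with $k[X]/Q_n$ by sending the basis vector $e_j$ to $Q_{j-1}$, for $1\leq j\leq n$. Then $J_n$ becomes multiplication by $X$. The configuration space of the grid becomes
$$A=k[X_1,\dots,X_d]/(Q_{n_1}(X_1),\dots,Q_{n_d}(X_d)),$$
and the image of the game is the ideal $UA$.

By the Chinese Remainder Theorem, $A=\prod A_\alpha$, where $\alpha$ runs through the spectral points. Each $A_\alpha$ is an algebra $B$ as in Subsection \ref{sub:local}, with $t_i=X_i-\alpha_i$ and
\begin{equation}\label{eq:pqr}
(p_i,q_i,r_i)=\begin{cases}(2^{a_i}-1,\ 2^{a_i-1},\ 2^{a_i-1}-1)&\mbox{if }\alpha_i=0,\\ (2^{a_i+1},\ 2^{a_i},\ 2^{a_i})&\mbox{if }\alpha_i\neq0.\end{cases}
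\end{equation}
We write $z_\alpha$ for its element $z$. The origin is a spectral point exactly when all sizes are odd.

\begin{lem}\label{lem:ideal}
The completely symmetric vectors form the ideal $\one A=\prod_\alpha z_\alpha A_\alpha$. If all sizes are odd and $g$ is a polynomial, the central entry of $g\one$ is $g(0)$.
\end{lem}

\begin{proof}
The space of completely symmetric vectors is the tensor product of the corresponding spaces for the $d$ paths. So for the first assertion we may take $d=1$.

The symmetric vectors are stable under $J_n$, so they form an ideal, of codimension $\lfloor n/2\rfloor$. We have $J_n\one=e_1+e_n$ and $Q_{j-1}(J_n)(e_1+e_n)=e_j+e_{n+1-j}$. These vectors and $\one$ span the ideal, so $\one$ generates it.

The ideal also contains the central configuration $C$, equal to $Q_{(n-1)/2}$ for $n$ odd and to $Q_{n/2}+Q_{n/2-1}$ for $n$ even. As $\deg C=\lfloor n/2\rfloor$, this polynomial is a generator too. By \eqref{eq:cheb}, $Q_n$ equals $XC^2$ for $n$ odd and $C^2$ for $n$ even. So $C$ has order $\lfloor p/2\rfloor$ at a root of $Q_n$ of multiplicity $p$, as required.

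For the last assertion, note that if $w$ is completely symmetric, the central entry of $X_iw$ is zero. It is a sum of two equal entries, or an empty sum if $n_i=1$.
\end{proof}

Thus the following are equivalent: $\one$ is achievable; all completely symmetric configurations are achievable; $U$ divides $z_\alpha$ in $A_\alpha$ for every spectral point $\alpha$.

\subsection{Statement and proof of the main theorem}

For $\alpha\in k^d$, let $\bb_\alpha$ be the polynomial ideal generated by the $X_i$ with $\alpha_i=0$ and the $(X_i-\alpha_i)^2$ with $\alpha_i\neq0$.

\begin{defi}
A rule $U$ is {\em admissible} for a grid if the following two conditions hold.
\begin{itemize}
\item[(A1)] $U\notin\bb_\alpha$ for every spectral point $\alpha\neq0$.
\item[(A2)] If all sizes are odd and $U(0)=0$, then $\frac{\partial U}{\partial X_i}(0)\neq0$ for every $i$ with $n_i\equiv3\pmod4$.
\end{itemize}
\end{defi}

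\begin{thm}\label{thm:main}
Let $U$ be a rule in $d\geq1$ variables.
\begin{itemize}
\item[(i)] Assume that $U$ is admissible for the $n_1\times\dots\times n_d$ grid. If $U(0)=0$ and the grid is paired, a completely symmetric configuration is achievable if and only if its central vertex is unlit. In every other case, all completely symmetric configurations are achievable.
\item[(ii)] Conversely, if the conclusion of {\em (i)} holds on every $d$-dimensional grid, then $U$ is admissible for every such grid.
\end{itemize}
\end{thm}

\begin{rem}
For $d=2$, the hypothesis of \cite{FM} is that $\frac{\partial U}{\partial X_i}(\alpha)\neq0$ whenever $\alpha$ is a spectral point, $U(\alpha)=0$ and $\alpha_i$ is a multiple root of $Q_{n_i}$. At the origin this is (A2). Elsewhere it implies (A1): nonzero roots are multiple, and one nonzero derivative $\frac{\partial U}{\partial X_i}(\alpha)$ with $\alpha_i\neq0$ already gives $U\notin\bb_\alpha$. A two-dimensional grid is paired exactly when $a_1=a_2\geq1$, so we recover the theorem of \cite{FM}.

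Condition (A1) allows singular points. By Fedder's criterion \cite{Fe}, it says that the hypersurface $X_1\cdots X_dU=0$ is $F$-pure at $\alpha$. We shall not use this interpretation.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $g\one$ be a completely symmetric configuration. Its component in $A_\alpha$ is $gz_\alpha$ times a unit. If $\alpha\neq0$, the preimage of $\bb\subseteq A_\alpha$ in the polynomial ring is $\bb_\alpha$, by \eqref{eq:pqr}. So $U$ divides $z_\alpha$, by (A1) and Lemma \ref{lem:square}.

Only the origin remains. There is nothing more to prove if it is not a spectral point, or if $U(0)\neq0$. Assume then that all sizes are odd and $U(0)=0$. In $A_0$ we have $p_i>1$ exactly when $n_i\equiv3\pmod4$, so Proposition \ref{prop:nim} applies by (A2). Here $r_i=0$ if $a_i=1$, and $r_i=\mu_{a_i-1}$ otherwise. The $\mu_j$ being independent, the Nim-sum of the $r_i$ vanishes if and only if the grid is paired.

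If the grid is not paired, $U$ divides $z_0$. If it is paired, $U$ divides every element of $z_0\m$, but not $z_0$. It then divides $gz_0$ if and only if $g(0)=0$. By Lemma \ref{lem:ideal}, this means that the central vertex is unlit.

(ii) Suppose that (A1) fails on some grid, at $\alpha\neq0$. Define a new grid by taking $n_i=1$ if $\alpha_i=0$, and by replacing $n_i+1$ with its odd part otherwise. It has an even size, so it is not paired. By \eqref{eq:roots}, $\alpha$ is still a spectral point, and now $A_\alpha=k[X_1,\dots,X_d]/\bb_\alpha$. In this algebra $U=0$ and $z_\alpha\neq0$, so the conclusion of (i) fails.

If (A2) fails for the index $i$, take $n_i=3$ and all other sizes equal to $1$. This grid is not paired. We have $A_0=k[X_i]/X_i^3$ and $z_0=X_i$, while $U$ is a multiple of $X_i^2$ in $A_0$. The conclusion fails again.
\end{proof}

The grids in the proof of (ii) can be made large in every direction, since multiplying the $n_i+1$ by odd numbers does not change $A_\alpha$.

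\begin{coro}
Let $\mathcal S\subseteq\{-1,0,1\}^d\setminus\{0\}$ contain the unit vectors and be stable under changing the sign of any coordinate. Consider the $\sigma^-$-game in which a push on $v$ toggles the vertices of the grid lying in $v+\mathcal S$. A completely symmetric configuration fails to be achievable if and only if the grid is paired and the central vertex is lit.
\end{coro}

\begin{proof}
The rule $U$ is the sum of the monomials $\prod_{i\in I}X_i$, where $I$ runs through the distinct supports of the vectors of $\mathcal S$. It has no constant term and contains every $X_i$, so (A2) holds. Given $\alpha\neq0$, set $X_i=0$ for all $i$ with $\alpha_i=0$. What remains is nonzero, and has degree at most $1$ in each of the other variables $X_j$, hence in each $X_j-\alpha_j$. So $U\notin\bb_\alpha$.
\end{proof}

This covers $\square$ and $\boxtimes$. For instance, on the $d$-dimensional cube of side $n$, the all-on configuration fails to be achievable exactly when $n\equiv1\pmod4$, or when $n\equiv3\pmod4$ and $d$ is even.

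\section{Arbitrary rules on two-dimensional grids}\label{sec:plane}

\subsection{Some algebra of plane curves}

Let $S=k[[x,y]]$. Let $q_1,q_2$ be powers of $2$, and put $q=\max(q_1,q_2)$, $\xi=x^{q_1}$ and $\eta=y^{q_2}$. Give $x$ the weight $q/q_1$ and $y$ the weight $q/q_2$, so that $\xi$ and $\eta$ have weight $q$. A {\em form} is a weighted homogeneous polynomial. For nonzero $F\in S$, let $\ini F$ be its form of lowest weight. The {\em tangents} of $F$ are the distinct irreducible factors of $\ini F$, up to scalars.

In the proofs we assume by symmetry that $q_1\leq q_2$. Then $y$ has weight $1$, and $x$ has weight $h=q_2/q_1$. Up to scalars, the irreducible forms are $y$ and the $x+\gamma y^h$, $\gamma\in k$. Their powers of weight $q$ are $\eta$ and $\xi+\gamma^{q_1}\eta$. So irreducible forms correspond bijectively to the lines of $k\xi+k\eta$.

We recall the weighted form of Hensel's lemma. Suppose $\ini F=GH$, with $G,H$ coprime of positive weights $g,g'$. The Hilbert series $(1-T^g)(1-T^{g'})/((1-T)(1-T^h))$ of $k[x,y]/(G,H)$ is a polynomial of degree less than $g+g'$. Hence all forms of weight greater than $g+g'$ lie in $(G,H)$, and the factorization lifts to $F$, one weight at a time. It follows that an irreducible series has a single tangent.

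For each tangent $\ell$ of $F$, let $F_\ell$ be the product, with multiplicities, of the irreducible factors of $F$ with tangent $\ell$. Up to a unit, $F=\prod F_\ell$.

\begin{prop}\label{prop:tangents}
Let $F\in S$ be nonzero. Then $\xi\eta\in(F,\xi^2,\eta^2)$ if and only if the following two conditions hold.
\begin{itemize}
\item[(T1)] $F$ has at most two tangents.
\item[(T2)] For each tangent $\ell$, one of $\xi,\eta$ divides the other in $S/(F_\ell)$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $F$ divides $\Phi=f\xi^2+\xi\eta+g\eta^2$, with $f,g\in S$. By Hensel's lemma the equation $\theta^2+\theta=fg$ has two solutions in $S$. They differ by $1$, so we may choose $\theta$ to be a unit. Then
$$\theta\Phi=L_1L_2,\qquad\mbox{where }L_1=\theta\xi+g\eta,\quad L_2=f\xi+\theta\eta.$$
The determinant $\theta^2+fg=\theta$ is a unit. So $\ini L_1$ and $\ini L_2$ are independent elements of $k\xi+k\eta$, and hence powers of distinct irreducible forms $\ell_1$ and $\ell_2$. By unique factorization, each tangent of $F$ is some $\ell_i$, and $F_{\ell_i}$ divides $L_i$. Since $\theta$ is a unit, this gives (T1) and (T2).

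Conversely, (T2) says that each $F_\ell$ divides a series of the form $\xi+g\eta$ or $f\xi+\eta$. The initial form of that series lies in $k\xi+k\eta$ and is divisible by $\ell$, so it spans the line corresponding to $\ell$. By (T1), $F$ therefore divides a product $L_1L_2$, where the $L_i=f_i\xi+g_i\eta$ have independent initial forms in $k\xi+k\eta$. (If there are fewer than two tangents, choose the missing factors in $k\xi+k\eta$.) Modulo $(\xi^2,\eta^2)$ we have $L_1L_2\equiv(f_1g_2+f_2g_1)\xi\eta$, and $f_1g_2+f_2g_1$ is a unit.
\end{proof}

Condition (T2) is often automatic.

\begin{lem}\label{lem:auto}
Let $\ell$ be a tangent of $F$, of weight $\omega$ and of multiplicity $m$ in $\ini F$. If $m=1$ or $q\geq(m\omega)^2$, then {\em (T2)} holds for $\ell$.
\end{lem}

\begin{proof}
Put $s=x$ if $\ell=y$, and $s=y$ otherwise, so that $S=k[[\ell,s]]$. Let $\psi\in\{\xi,\eta\}$ be the power of $s$ of weight $q$, and let $N=q/\omega$. Then $\ell^N$ and $\psi$ form a basis of $k\xi+k\eta$. It suffices to prove that $\psi$ divides $\ell^N$ modulo $F_\ell$.

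By Weierstrass preparation we may take $F_\ell=\ell^m+\sum_{j=1}^mg_j(s)\ell^{m-j}$. Its initial form is $\ell^m$. So all terms of $g_j$ have weight at least $j\omega+1\geq j\omega'$, where $\omega'=\omega+1/m$. If we give $\ell$ the weight $\omega'$ and keep that of $s$, the steps of Euclidean division by $F_\ell$ never lower weights. Thus, in the remainder $\sum_{j<m}b_j(s)\ell^j$ of $\ell^N$, all terms of each $b_j$ have weight at least
$$(N-m+1)\omega'=q+\frac{q}{m\omega}-(m-1)\omega'.$$
As $(m-1)\omega'\leq m\omega$, this is at least $q$ under either hypothesis. So $\psi$ divides every $b_j$.
\end{proof}

\subsection{Statement and proof of the theorem in dimension 2}

Let $U(X,Y)$ be a nonzero rule, and put $F=XYU$. At a spectral point $\alpha$ we expand $F$ in $x=X-\alpha_1$ and $y=Y-\alpha_2$, and we use the numbers $q_1,q_2$ given by \eqref{eq:pqr}.

\begin{thm}\label{thm:plane}
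Let $U(X,Y)$ be any nonzero rule, and let $D$ bound the degree of $F=XYU$ in each variable.
\begin{itemize}
\item[(i)] All doubly symmetric configurations of the $n_1\times n_2$ grid are achievable if and only if {\em (T1)} and {\em (T2)} hold at every spectral point.
\item[(ii)] If $2^{\max(a_1,a_2)}\geq2D^4$, then {\em (T2)} holds at a spectral point if and only if neither $x^{q_1+1}$ nor $y^{q_2+1}$ divides $F$.
\item[(iii)] There is a finite set $E$ of triples of integers $(N_1,N_2,j)$, with $N_1,N_2$ odd, which depends only on $U$ and has the following property. If $2^{\min(a_1,a_2)}\geq2D^4$, all doubly symmetric configurations are achievable if and only if no triple of $E$ satisfies
$$N_1\mid n_1+1,\qquad N_2\mid n_2+1,\qquad a_1-a_2=j.$$
\end{itemize}
\end{thm}

\begin{rem}
The proof reads $E$ off the points where the curve $F=0$ has at least three tangents for some weights. For $U=X+Y$ we get $E=\{(1,1,0)\}$, which is Vaillant's condition: it comes from the three lines $XY(X+Y)=0$. For $X+Y^2$ we get $\{(1,1,-1)\}$, and for $X+Y^3$ the empty set. The rule $(X+1)^3+(X+1)^2(Y+1)+(X+1)(Y+1)^2$ gives $\{(3,3,0)\}$, although it does not vanish at the origin.
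\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
(i) Put $\pi=x^{2q_1-p_1}y^{2q_2-p_2}$. By \eqref{eq:pqr}, $XY$ is $\pi$ times a unit of $S$. Multiplication by $\pi$ is an injective $S$-linear map
$$A_\alpha=S/(x^{p_1},y^{p_2})\longrightarrow S/(\xi^2,\eta^2).$$
It sends $z_\alpha$ to $\xi\eta$, and $UA_\alpha$ onto the multiples of $F$. We conclude by Lemma \ref{lem:ideal} and Proposition \ref{prop:tangents}.

(ii) If $x^{q_1+1}$ divides $F$, it divides $F_x$. Neither of $\xi,\eta$ divides the other modulo $x^{q_1+1}$, so (T2) fails. The same argument applies to $y^{q_2+1}$.

Conversely, suppose that neither power divides $F$. We have $q\geq D^4$, and every tangent has multiplicity at most $D$. If $h\leq D$, Lemma \ref{lem:auto} applies to all tangents. If $h>D$, write $F=x^eF_0$ with $F_0(0,y)\neq0$. This last polynomial has degree less than $h$, so $\ini F_0$ is a scalar times a power of $y$. The only possible tangents are then $x$ and $y$. Lemma \ref{lem:auto} applies to $y$. For $x$ we have $F_x=x^e$ with $e\leq q_1$, so $\xi=0$ modulo $F_x$.

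(iii) Now $q_1,q_2\geq D$, so (T2) always holds by (ii). The tangents at a point $\alpha\in k^2$ depend only on $\alpha$ and $q_1/q_2$, hence only on $\alpha$ and $j=a_1-a_2$. Call $(\alpha,j)$ bad if there are at least three of them.

For a bad pair, $F$ has several distinct irreducible factors in $S$. So $\alpha$ is one of the finitely many singular points of the reduced curve $F=0$. Moreover $\ini F$ is not a monomial, which forces $h\leq D$ and bounds $|j|$. Thus there are finitely many bad pairs.

For each of them, write $\alpha_i=\zeta_i+\zeta_i^{-1}$, and let $N_i$ be the order of $\zeta_i$ in $k^*$. Both sizes being odd, \eqref{eq:roots} shows that $\alpha$ is a spectral point if and only if $N_i\mid n_i+1$ for $i=1,2$. The triples $(N_1,N_2,j)$ form the required set.
\end{proof}

\section{Other graphs and other rules in higher dimension}\label{sec:other}

\subsection{Products of arbitrary graphs}

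For a symmetric matrix $M$ over $\F_2$, put
$$\mathcal N(M)=\{(\lambda,r)\in k\times\mathbb N:\ (M-\lambda)^r\one\notin\Ima(M-\lambda)^{2r+1}\}.$$
The proof below shows that this set is finite.

\begin{thm}\label{thm:products}
Let $M_1,\dots,M_d$ be symmetric matrices over $\F_2$, acting on the factors of a tensor product. Let $U$ be a rule none of whose partial derivatives vanishes at a zero of $U$ in $k^d$. Then $\one\notin\Ima U(M_1,\dots,M_d)$ if and only if there are pairs $(\lambda_i,r_i)\in\mathcal N(M_i)$ with
$$U(\lambda_1,\dots,\lambda_d)=0\qquad\mbox{and}\qquad r_1\dotplus\dots\dotplus r_d=0.$$
\end{thm}

The rules $\sum X_i$ and $1+\prod(1+X_i)$ satisfy the hypothesis. When the $M_i$ are adjacency matrices, they give the $\sigma^-$-games on the Cartesian product and on the strong product.

\begin{proof}
Consider first a single symmetric matrix $M$. Decompose the space into Jordan blocks $k[t]/t^p$, on which $M$ acts as $\lambda+t$. After a change of generator, the component of $\one$ in such a block is $t^\rho$ with $0\leq\rho\leq p$. Lemma \ref{lem:sutner}, applied to $(M-\lambda)^{\rho+1}$, shows that $t^{2\rho+1}$ is a multiple of $t^{2\rho+2}$. Hence $p\leq2\rho+1$.

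Now $(\lambda,r)\in\mathcal N(M)$ if and only if some block with eigenvalue $\lambda$ satisfies $r+\rho<\min(p,2r+1)$. Given $p\leq2\rho+1$, this is equivalent to $\rho=r$ and $p=2r+1$.

The tensor product is the direct sum, over all choices of one block for each $M_i$, of the algebras $k[t_1,\dots,t_d]/(t_1^{p_1},\dots,t_d^{p_d})$. In each of them, we ask whether $u=U(\lambda_1+t_1,\dots,\lambda_d+t_d)$ divides $\prod t_i^{\rho_i}$. It does if $U(\lambda)\neq0$. Suppose $U(\lambda)=0$, so that every $t_i$ occurs in the polynomial $u$.

If $p_i\leq2\rho_i$ for some $i$, our algebra is a quotient of the one with exponent $2\rho_i$ for $t_i$ and exponents $2\rho_j+1$ for $j\neq i$. There, divisibility follows from Lemma \ref{lem:square}. Otherwise $p_i=2\rho_i+1$ for all $i$, and by Proposition \ref{prop:nim} divisibility fails exactly when $\rho_1\dotplus\dots\dotplus\rho_d=0$.
\end{proof}

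Returning to grids, we can treat the games in which a push acts only along the $d$ lines through the button, whether they are admissible or not. A direction in which the game does not act splits the grid into independent copies, so we ignore such directions.

\begin{coro}
Let $U=f_1(X_1)+\dots+f_d(X_d)$, with nonconstant $f_i\in\F_2[X]$. At a spectral point $\alpha$, let $m_i$ be the order of $f_i-f_i(\alpha_i)$ at $\alpha_i$, and let $r_i$ be given by \eqref{eq:pqr}. Some completely symmetric configuration fails to be achievable if and only if there is a spectral point $\alpha$ such that $U(\alpha)=0$, $m_i\nmid r_i$ whenever $\alpha_i\neq0$, and
$$\lfloor r_1/m_1\rfloor\dotplus\dots\dotplus\lfloor r_d/m_d\rfloor=0.$$
\end{coro}

\begin{proof}
Put $M_i=f_i(J_{n_i})$. By Lemma \ref{lem:ideal}, $(\lambda,r)\in\mathcal N(M_i)$ if and only if some root $\alpha_i$ of $Q_{n_i}$ satisfies $f_i(\alpha_i)=\lambda$ and $m_ir+r_i<\min(p_i,m_i(2r+1))$. This inequality means that $m_ir<q_i$ and $r_i<m_i(r+1)$. Now $q_i=r_i+1$ if $\alpha_i=0$, and $q_i=r_i$ otherwise. So the condition is $r=\lfloor r_i/m_i\rfloor$, together with $m_i\nmid r_i$ if $\alpha_i\neq0$. Apply Theorem \ref{thm:products} to the rule $\sum X_i$.
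\end{proof}

\subsection{An obstruction in dimension 3}

The $n\times n$ Lights Out puzzle has rule $V=1+X+Y$. It is {\em completely solvable} when its matrix is invertible. The set of such $n$ is governed by the points of an elliptic curve over $k$, and we know of no closed description of it; see \cite{HMP} and the survey \cite{Za}. The point count at the end of the next proof is a standard argument in that subject.

Consider the rule $U=ZV(V+Z)^2$. All its monomials have odd degree in $Z$, and paths are bipartite, so its matrix has zero diagonal. It therefore defines a $\sigma^-$-game on every three-dimensional grid.

\begin{prop}
Let $n$ be odd, and let $a=v_2(n+1)$. For the rule $U$ above, the all-on configuration of the $n\times n\times(2^{a+1}-1)$ grid is achievable if and only if the $n\times n$ Lights Out puzzle is completely solvable.

Consequently, there are no positive integers $N$ and $a_0$ such that, among the grids with all $a_i\geq a_0$, the achievability of $\one$ depends only on the numbers $a_i$ and $\gcd(n_i+1,N)$.
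\end{prop}

\begin{proof}
Put $q=2^a\geq2$. By \eqref{eq:roots}, $Z$ is nilpotent in $A$. If $V$ is invertible, then $U$ is $Z$ times a unit. It divides every $z_\alpha$, because $r_3=q-1\geq1$.

Otherwise there is a spectral point $\alpha=(\alpha_1,\alpha_2,0)$ with $\alpha_1+\alpha_2=1$, and we may assume $\alpha_2\neq0$. Put $v=t_1+t_2$, which is the image of $V$. Since $p_1\leq2q$ and $p_1\leq r_1+q$, we have
$$A_\alpha=k[t_1,v,t_3]/(t_1^{p_1},v^{2q},t_3^{2q-1}),\qquad z_\alpha=t_1^{r_1}v^qt_3^{q-1},\qquad U=t_3v(v+t_3)^2.$$
Suppose that $U$ divides $z_\alpha$. Taking the coefficient of $t_1^{r_1}$ and multiplying by $t_3$, we get
$$v^qt_3^q\in\bigl(t_3^2v(v+t_3)^2,\ v^{2q},\ t_3^{2q}\bigr)$$
in $k[[v,t_3]]$. The first generator has three tangents, contradicting Proposition \ref{prop:tangents}. This proves the first assertion.

Let $N$ and $a_0$ be given. The numbers $2^l-1$ with $l$ prime are pairwise coprime, so we may choose a prime $l\geq5$ with $2^l-1$ coprime to $N$. Take $a\geq a_0$, and compare $n=2^a-1$ with $n'=2^a(2^l-1)-1$. The two associated grids have the same valuations and the same greatest common divisors with $N$. For $n$, the matrix of $V$ is invertible, as $J_n$ is nilpotent.

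For $n'$, consider the projective cubic $xyz+(x+y)(xy+z^2)=0$. It is smooth, since its partial derivatives $y^2+yz+z^2$, $x^2+xz+z^2$ and $xy$ have no common zero. It has four points with $xyz=0$. By Hasse's bound it has at least $2^l+1-2^{1+l/2}>4$ points over $\F_{2^l}$. So there are $\zeta,\theta\in\F_{2^l}^*$ with $1+(\zeta+\zeta^{-1})+(\theta+\theta^{-1})=0$. By \eqref{eq:roots}, both $\zeta+\zeta^{-1}$ and $\theta+\theta^{-1}$ are roots of $Q_{n'}$, so the matrix of $V$ is singular. Hence $\one$ is achievable on the first grid and not on the second.
\end{proof}

\end{document}
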